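\documentclass[aps,pra,preprint,floatfix]{revtex4}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\I}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hk}{\mathcal H}
\newcommand{\Km}{\mathcal K}
\newcommand{\bT}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exponentially accurate superfast solution of the right and left
inverse scattering problems for the Zakharov--Shabat system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an algorithm for the right and left inverse scattering problems
of the Zakharov--Shabat system, focusing or defocusing, with radiation and any
number of solitons. It replaces the grid shift by its diagonal Pad\'e
approximant, after which the Gelfand--Levitan--Marchenko equations are solved
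exactly by a dressing recursion with periodic nodes. For band-limited data
represented by $K$ exponentials, it finds $n$ values of the potential with any
order of accuracy $2p$, $p$ even, in $O((np+K)\log^2(np+K))$ arithmetic
operations. The error bound is explicit. It does not involve the distances
between eigenvalues, and the admissible step depends on the total mass only
through a logarithm. Accuracy $\eps$ requires $p=o(\log(n/\eps))$, so the cost
per grid point is polylogarithmic even for a dense soliton gas. We also bound
the effect of input errors and, in the focusing case, of rounding.
\end{abstract}
\maketitle

\section{Introduction}\label{s:1}

The nonlinear Schr\"odinger equation (NLSE)
\begin{equation}
\I u_t+u_{xx}-2\sigma|u|^2u=0,\qquad \sigma=\pm1,
\end{equation}
is integrated by means of the Zakharov--Shabat (ZS) system \cite{ZS,FT}
\begin{equation}\label{ZS}
\Phi_x=\begin{bmatrix}-\I\la&u\\ \sigma u^*&\I\la\end{bmatrix}\Phi,
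\qquad \la=\xi+\I\eta .
\end{equation}
Here $\sigma=-1$ is the focusing case and $\sigma=1$ the defocusing one.
Recovering $u$ from the scattering data of (\ref{ZS}) is the computational core
of Bragg grating design, of nonlinear spectral modulation in fibers, and of the
synthesis of soliton gases.

The Toeplitz inner bordering (TIB) algorithm \cite{Belai,Frumin} solves the
Gelfand--Levitan--Marchenko (GLM) equations at $n$ points in $O(n^2)$
operations with second-order accuracy. Chernyavsky, Frumin and Gelash
\cite{CFG} related the right and left scattering data and carried TIB over from
the left problem to the right one. Medvedev, Vaseva and Fedoruk developed a
block version of TIB \cite{MVF1} and raised its observed order to six or seven
\cite{MVF2}, retaining a solver of Levinson type.

Superfast layer peeling needs only $O(n\log^2n)$ operations
\cite{McClary,WP}. With $N$ solitons, Vaibhav's algorithms
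\cite{V1,V2} need $O(n(N+\log^2n))$. They are of second order, and the
construction of fast inverse algorithms of higher order was proposed as a
further task in \cite{V3}. Rounding errors of the superfast recursion for the
\emph{discrete} soliton-free problem were estimated in \cite{NSYL,NY}.
Methods based on spectral expansions \cite{V4,Trogdon,Kravchenko} are very
accurate, but solve a separate linear system for every $x$. Soliton gases are
usually built by dressing, at a cost of $O(N^2)$ per point \cite{GA,CE}.

In this work we obtain arbitrary order and nearly linear cost together, with a
proof that is uniform in the number of solitons (Theorem~\ref{t:1}). The cost of
accuracy $\eps$ grows like $\eps^{-1}$ for TIB, like $\eps^{-1/2}$ for
superfast layer peeling, and like $\eps^{-1/3}$ for a quadratic scheme of order
six. For the present algorithm it grows like a power of $\log(1/\eps)$. We know
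of no earlier algorithm for the continuous problem that has this property and a
polylogarithmic cost per point for arbitrarily many solitons.

Several ingredients are borrowed. Substituting a Pad\'e approximant for a shift
underlies Runge--Kutta convolution quadrature \cite{LO}, and second-order
convolution quadrature was combined with layer peeling in \cite{V1}. Rational
multipliers of spectral data are known as Miwa shifts \cite{Miwa}. Our
recursion is the tangential Schur algorithm \cite{Dym}, that is, the dressing
method, accelerated as in \cite{AG,BL}. Working on a circle that encloses the
spectrum follows Bilman and Miller \cite{BM}. The new elements are the
resulting inversion scheme and its error analysis.

Section~\ref{s:2} fixes the scattering problems. In Section~\ref{s:3} we
estimate the projector that couples the right and left Jost solutions, and
deduce the stability of the potential. Section~\ref{s:4} contains the algorithm
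and the main theorem. Section~\ref{s:5} works out two examples analytically,
and Section~\ref{s:6} concludes. The longer estimates are in the Appendix.

\section{Statements of the right and left scattering problems}\label{s:2}

The facts in this section are classical; see \cite[Part~I, Chs.~I--II]{FT}.
We put $g^\#(\la)=g(\la^*)^*$, entrywise for matrices, and use Euclidean norms
for vectors and operator norms for matrices.

Let $\phi e^{-\I\la x}$ and $\psi e^{\I\la x}$ be the solutions of (\ref{ZS})
with $\phi\to(1,0)^{\rm T}$ as $x\to-\infty$ and $\psi\to(0,1)^{\rm T}$ as
$x\to+\infty$. They are analytic for $\eta>0$. The coefficient
$a=\det(\phi,\psi)$ is common to the right and left problems. The right data
are the reflection coefficient $r(\xi)$, the zeros $\la_k=\xi_k+\I\eta_k$ of
$a$, $k=1,\dots,N$, and the norming constants $\rho_k$.

We call data \emph{admissible} if $r$ is a Schwartz function, the $\la_k$ are
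distinct, $\eta_k>0$ and $\rho_k\ne0$. For $\sigma=1$ we also require $N=0$ and
$\sup|r|<1$. Admissible data belong to a unique Schwartz potential, whose mass
is
\begin{equation}\label{mass}
M=\int|u|^2dx=4\sum_k\eta_k+\frac2\pi\int\big|\ln|a(\xi)|\big|\,d\xi,
\qquad |a(\xi)|^{-2}=1-\sigma|r(\xi)|^2 .
\end{equation}

Put $m=(\phi/a,\psi)$ for $\eta>0$ and $m=\Sigma m^\#\Sigma^{-1}$ for $\eta<0$,
where $\Sigma=\left[\begin{smallmatrix}0&1\\ \sigma&0\end{smallmatrix}\right]$.
Then $\det m=1$, $m=I+O(1/\la)$, and $u=2\I\lim_{\la\to\infty}\la m_{12}$. On
the real axis
\begin{equation}\label{jump}
m_+=m_-\begin{bmatrix}1-\sigma|r|^2&-\sigma r^*e^{-2\I\xi x}\\
re^{2\I\xi x}&1\end{bmatrix}.
\end{equation}
The columns $m^{(1)},m^{(2)}$ have simple poles with
\begin{equation}\label{res}
\operatorname*{res}_{\la_k}m^{(1)}=\rho_ke^{2\I\la_kx}m^{(2)}(\la_k),\qquad
\operatorname*{res}_{\la_k^*}m^{(2)}
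=\sigma\rho_k^*e^{-2\I\la_k^*x}m^{(1)}(\la_k^*).
\end{equation}

\emph{Multiplying the data by $g$} will mean replacing $r,\rho_k$ by
$gr,\ g(\la_k)\rho_k$. The data of $u(\cdot+x)$ are those of $u$ multiplied by
$e^{2\I\la x}$. It is therefore enough to write the right GLM equations at
$x=0$. Their kernel is
\begin{equation}
\Omega(z)=R(z)-\I\sum_k\rho_ke^{\I\la_kz},\qquad
R(z)=\frac1{2\pi}\int r(\xi)e^{\I\xi z}d\xi .
\end{equation}
Let $(\Hk[\Omega]B)(s)=\int_0^\infty\Omega(s+s')B(s')ds'$ be the Hankel
operator on $L^2(0,\infty)$. The equations are
\begin{equation}\label{GLM}
B_2^*+\Hk[\Omega]B_1=0,\qquad \sigma B_1^*+\Omega+\Hk[\Omega]B_2=0,
\end{equation}
and
\begin{equation}\label{synth}
u(0)=-2B_1(0),\qquad B_2(0)=\frac\sigma2\int_0^\infty|u|^2dx .
\end{equation}
The signs in (\ref{synth}) follow, for both values of $\sigma$, from
$\psi(0,\la)=(0,1)^{\rm T}+\int_0^\infty B(s)e^{\I\la s}ds$ and the expansion of
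(\ref{ZS}) at large $\la$.

The left problem reduces to the right one by a reflection, as in \cite{CFG}.
Indeed, if $\Phi$ solves (\ref{ZS}), then $(\Phi_2(-x),\Phi_1(-x))^{\rm T}$
solves it with the potential $-\sigma u^*(-x)$. The right data of this
potential are the left data of $u$, and its kernel is $\Omega_{\rm L}(-z)$,
where $\Omega_{\rm L}$ is the left kernel. All results below thus hold for both
problems.

We call admissible data \emph{band-limited} if $r(\xi)=0$ for $|\xi|\ge W$ and
$|\xi_k|\le W$ for all $k$. Let $A\ge\sup|u|$ be a positive bound for the
amplitude, and define
\begin{equation}\label{Lambda}
\Lambda=W+2A\Big(2+\ln^+\frac MA\Big),\qquad
\kappa=\begin{cases}1,&\sigma=-1,\\ 2/(1-\sup|r|),&\sigma=1.\end{cases}
\end{equation}
Up to the logarithm, $1/\Lambda$ is the smaller of the linear and nonlinear
length scales of the field. Data with spectral tails are treated in
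Section~\ref{s:5}.

\section{On the coupling of the right and left Jost solutions}\label{s:3}

Consider the projector
\begin{equation}
\Pi=m\diag(1,0)\,m^{-1},\qquad
\|\Pi(x,\la)\|=\|\Pi(x,\la^*)\|=\frac{|\phi|\,|\psi|}{|a|}\quad(\eta>0).
\end{equation}
The matrix $m$ itself can be exponentially large in $M/|\la|$. In $\Pi$ the
contributions of the two half-lines cancel.

\begin{lemma}\label{l:1}
For band-limited data we have $\eta_k<2A$, the matrix $m$ is analytic for
$|\la|\ge\Lambda$, and $\|\Pi(x,\la)\|\le6$ for all $x$ and $|\la|\ge\Lambda$.
\end{lemma}

\begin{proof}
The ratio $v=\phi_2/\phi_1$ tends to zero as $x\to-\infty$ and obeys
$v_x=2\I\la v+\sigma u^*-uv^2$. Hence $|v|_x\le-2\eta|v|+A(1+|v|^2)$. For
$\eta\ge2A$ the right side is negative at $|v|=1/3$, so $|v|\le1/3$ everywhere.
By reflection, $|\psi_1/\psi_2|\le1/3$. Consequently $a\ne0$ and
$\|\Pi\|\le\frac{10}9/\frac89<2$ for $\eta\ge2A$.

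The jump (\ref{jump}) is trivial for $|\xi|>W$. So $m$ is analytic outside the
rectangle $|\xi|\le W$, $|\eta|\le2A$. There the function
$s=\ln^+(\|\Pi\|/2)$ is subharmonic. It vanishes for $|\eta|\ge2A$ and near
infinity. We claim that
\begin{equation}\label{line}
\int s(\xi+\I\eta)\,d\xi\le\frac{\pi M}2,\qquad\eta\ne0 .
\end{equation}
It suffices to take $\eta>0$. From (\ref{ZS}),
\[
(|\phi_1|^2-\sigma|\phi_2|^2)_x=4\sigma\eta|\phi_2|^2,
\]
and a reflected identity holds for $\psi$.

If $\sigma=-1$, then $|\phi|,|\psi|\le1$ and $s\le-\ln|a|$. The function
$-\ln|a|$ is the Poisson integral of its boundary values plus the terms
$\ln|(\la-\la_k^*)/(\la-\la_k)|$. The integral of such a term over $\xi$ is
$2\pi\min(\eta,\eta_k)$. Now (\ref{mass}) gives (\ref{line}).

If $\sigma=1$, then $|\phi_1|^2\ge1+|\phi_2|^2$, $|\psi_2|^2\ge1+|\psi_1|^2$ and
$|a|\ge1$. Thus $s\le\ln|\phi_1|+\ln|\psi_2|$. The functions $\phi_1$ and
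$\psi_2$ are the coefficients $a$ of the parts of $u$ to the left and to the
right of $x$, and their logarithmic moduli are Poisson integrals. By smooth
approximation and Fatou's lemma, the integral in (\ref{mass}) for each part,
with its factor $2/\pi$, is at most the mass of that part. Adding the two
inequalities gives (\ref{line}).

Average $s$ over a disc of radius $2A$ centered on the line $\xi=W+2A$. By
(\ref{line}), $s\le M/(2A)$ on this line. Since $\cos1>1/2$, the maximum
principle in the half-strip $\xi\ge W+2A$, $|\eta|\le2A$ yields
\[
s\le\frac MA\exp\Big(-\frac{\xi-W-2A}{2A}\Big)\cos\frac\eta{2A}.
\]
The same argument applies to negative $\xi$. If $|\la|\ge\Lambda$ and
$|\eta|\le2A$, then $|\xi|\ge\Lambda-2A$. Hence $s\le1$ and $\|\Pi\|\le2e<6$.
\end{proof}

A multisoliton field may be very sensitive to an individual norming constant.
The next lemma shows that it is insensitive to an analytic change of all the
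data.

\begin{lemma}\label{l:2}
Let the data of $u$ be band-limited. Let $g$ be analytic near the disc
$|\la|\le\Lambda$, with $|g|=1$ on its real diameter and $|g-1|\le\eps\le1/12$
in the disc. If $\tilde u$ is obtained by multiplying the data by $g$, then
$\sup|\tilde u-u|\le24\Lambda\eps$.
\end{lemma}

\begin{proof}
We have $g^\#=1/g$. Therefore $m\diag(g,1)$ satisfies in the disc the same
conditions (\ref{jump}) and (\ref{res}) as $\tilde m$. It follows that
$Y_+=\tilde m\diag(g,1)^{-1}m^{-1}$ is analytic in the disc. The matrix
$Y_-=\tilde mm^{-1}$ is analytic outside it and tends to $I$. On the circle,
\[
Y_--Y_+=(g-1)\,Y_+\Pi .
\]
Take the first rows of these matrices, with the $L^2$ norm for normalized arc
length, and let $d$ be the norm of $Y_--Y_+$. The functions $Y_--I$ and $Y_+-I$
are orthogonal, so each has norm at most $d$. Lemma~\ref{l:1} gives
$d\le6\eps(1+d)$, whence $d\le12\eps$. The coefficient of $1/\la$ in
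$(Y_-)_{12}$ equals $(\tilde u-u)/2\I$, and its modulus is at most $\Lambda d$.
\end{proof}

We also need additive perturbations of the kernel. The following lemma is
proved in Appendix~\ref{a:1}.

\begin{lemma}\label{l:3}
Let $\Omega$ be the kernel of admissible data, let $h>0$, and let $\Delta$ be
continuous on $[0,\infty)$ with
\begin{equation}\label{three}
h|\Delta(0)|\le\eps,\qquad h^{1/2}\|\Delta\|_{L^2(0,\infty)}\le\eps,\qquad
\|\Hk[\Delta]\|\le\eps,
\end{equation}
where $\eps\le1/\kappa$. Then (\ref{GLM}) with the kernel $\Omega+\Delta$ has a
unique square integrable solution. The value $-2B_1(0)$ for this solution
differs from $u(0)$ by at most $(8/h+4\kappa M)\eps$.
\end{lemma}

\section{Pad\'e dressing algorithm and GLM equations}\label{s:4}

We place the origin to the right of the field, where the kernel has become
small, and seek $u$ at the points $x_j=-jh/2$, $j=1,\dots,n$. One step
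multiplies the data by $e^{-\I h\la}$. We replace this factor by a rational one.

\subsection{The rational shift}

Fix an even $p\ge2$ and put
\begin{equation}
Q(z)=\sum_{k=0}^p\frac{(2p-k)!\,p!}{(2p)!\,k!\,(p-k)!}z^k,\qquad
\Theta(\la)=\frac{Q(\I h\la)}{Q(-\I h\la)},\qquad
c_p=\frac{(p!)^2}{(2p)!\,(2p+1)!}.
\end{equation}
It is classical \cite{HW} that the zeros of $Q$ lie in the open left half-plane
and that
\[
e^zQ(-z)-Q(z)=\frac{z^{2p+1}}{(2p)!}\int_0^1s^p(1-s)^pe^{sz}ds .
\]
Thus $\Theta$ is a Blaschke product,
\[
\Theta=\prod_{l=1}^pb_l,\qquad b_l=\frac{\la-\nu_l}{\la-\nu_l^*},\qquad
\gamma_l=\im\nu_l>0 .
\]
The numbers $h\nu_l$ depend only on $p$. We regard them as tabulated, like Gauss
nodes or roots of unity.

The coefficient of $z^k$ in $Q$ is at most $2^{-k}/k!$. Hence
$|Q(z)|\ge2-\sqrt e$ for $|z|\le1$, and
\begin{equation}\label{pade}
\big|e^{\I h\la}/\Theta(\la)-1\big|\le8c_p|h\la|^{2p+1},\qquad|h\la|\le1 .
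\end{equation}
On the real axis the phase of $\Theta$ has the derivative
$\varphi'=\sum_l2\gamma_l|\xi-\nu_l|^{-2}$. The polynomial
$(h-\varphi')\prod_l|\xi-\nu_l|^2$ has leading term $h\xi^{2p}$, and by
(\ref{pade}) it is $O(\xi^{2p})$ at zero. So it equals $h\xi^{2p}\ge0$. We
obtain
\begin{equation}\label{nodes}
\sum_l\frac{2\gamma_l}{|\xi-\nu_l|^2}\le h,\qquad \gamma_l\ge\frac2h,\qquad
\sum_l\gamma_l=\frac{p(p+1)}h .
\end{equation}
The second relation is the first at $\xi=\operatorname{Re}\nu_l$. The third is
Vieta's formula.

\subsection{The algorithm and its accuracy}

The input is an approximation of the kernel by exponentials,
\begin{equation}\label{omega}
\omega(z)=\sum_{k=1}^Kd_ke^{\I\zeta_kz}\quad(z<0),\qquad
\omega(z)=0\quad(z\ge0),\qquad\im\zeta_k<1/h .
\end{equation}
The solitons enter this sum exactly, and the radiation enters through a
quadrature; see (\ref{quad}) below. We measure the input error by
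\begin{equation}\label{delta}
\delta=h\sup_z\big(w|\omega-\Omega|\big)+\int w\,|\omega-\Omega|\,dz,\qquad
w(z)=\min\{1,e^{4n+z/h}\}.
\end{equation}
This includes the neglected part $z\ge0$ of the kernel.

Continue the sequences $\nu_l,\gamma_l,b_l$ with period $p$, and let
$J=\diag(1,-\sigma)$. The algorithm has three steps.
\begin{enumerate}
\item Form the function $f$ and the polynomial vector $y_0$,
\begin{equation}
f(\la)=\sum_{k=1}^K\frac{\I d_k}{\la-\zeta_k},\qquad
y_0=\prod_{k=1}^K(\la-\zeta_k)\begin{pmatrix}1\\ f\end{pmatrix}.
\end{equation}
\item For $k=1,\dots,np$ put $v=y_{k-1}(\nu_k)$ and
\begin{equation}\label{rec}
\bP_k=\frac{vv^\dagger J}{v^\dagger Jv},\qquad
\bT_k=I+(b_k-1)\bP_k,\qquad y_k=b_k^{-1}\bT_ky_{k-1}.
\end{equation}
The $\bP_k$ are computed by the bisection described in the proof below.
\item Return the partial sums
\begin{equation}\label{out}
U_j=4\sum_{k=1}^{jp}\gamma_k(\bP_k)_{12},\qquad j=1,\dots,n .
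\end{equation}
\end{enumerate}

\begin{theorem}\label{t:1}
Let $\sigma=\pm1$, let the data of $u$ be band-limited, and let
$0<h\le1/\Lambda$. Suppose that
\[
\eps_1=nc_p(h\Lambda)^{2p+1}\le\frac1{128},\qquad
\eps_2=4np^{3/2}\delta\le\frac1\kappa .
\]
Then no division by zero occurs, the algorithm takes
$O((np+K)\log^2(np+K))$ arithmetic operations, and
\begin{equation}\label{main}
\max_{1\le j\le n}|U_j-u(x_j)|\le
200\,\Lambda\,\eps_1+\Big(\frac8h+4\kappa M\Big)\eps_2 .
\end{equation}
\end{theorem}

On an interval of fixed length $L=nh/2$, the first term is $O(h^{2p})$. One can
also keep the coarsest step $h=1/\Lambda$, so that $n=\lceil2L\Lambda\rceil$.
Since $c_p\le1/(2p+1)!$, the first term is below $\eps\Lambda$ with
\begin{equation}\label{p}
p=O\Big(\frac{\log(n/\eps)}{\log\log(n/\eps)}\Big).
\end{equation}
The second term shows that absolute errors in the kernel are amplified only
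polynomially, although the kernel may grow exponentially.

\begin{proof}
\emph{Replacing the shift.} Let $u_j$ be the potential whose data are those of
$u$ multiplied by $\Theta^{-j}$. Then $u_j(0)=\tilde u(x_j)$, where $\tilde u$
corresponds to the multiplier $g=(e^{\I h\la}/\Theta)^j$. By (\ref{pade}),
\[
|g-1|\le e^{8\eps_1}-1\le8.32\,\eps_1<1/12,\qquad|\la|\le\Lambda .
\]
Lemma~\ref{l:2} gives
\begin{equation}\label{first}
|u_j(0)-u(x_j)|\le200\Lambda\eps_1 .
\end{equation}

\emph{Replacing the kernel.} Let $\oint$ denote a positively oriented contour
in $\im\la>1/h$ around the nodes $\nu_l$. Put
\[
\theta_j(s)=\frac1{2\pi}\oint\Theta^{-j}(\la)e^{\I\la s}d\la\quad(s\ge0),
\qquad\theta_j(s)=0\quad(s<0).
\]
By partial fractions,
$\Theta^{-j}(\la)=1+\int_0^\infty\theta_j(s)e^{-\I\la s}ds$ for $\eta<2/h$.
This half-plane contains all $\la_k$ and $\zeta_k$. So the kernel of $u_j$ is
$\Omega_j=\Omega+\theta_j*\Omega$. Define likewise
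$\omega_j=\omega+\theta_j*\omega$. Since
$f(\la)=\int_{-\infty}^0\omega(z)e^{-\I\la z}dz$ on the contour,
\begin{equation}\label{omegaj}
\omega_j(z)=\frac1{2\pi}\oint\Theta^{-j}(\la)f(\la)e^{\I\la z}d\la,
\qquad z\ge0 .
\end{equation}
In Appendix~\ref{a:2} we show that $\Delta=\omega_j-\Omega_j$ satisfies
(\ref{three}) with $\eps=\eps_2$. The potentials $u_j$ and $u$ have the same
$M$ and $\kappa$, by (\ref{mass}). In view of Lemma~\ref{l:3} and (\ref{first}),
the bound (\ref{main}) will follow once we show that $U_j=-2B_1(0)$ for the
solution of (\ref{GLM}) with the kernel $\omega_j$.

\emph{Absence of breakdown.} Write
$y_k=\bP_ky_{k-1}+b_k^{-1}(I-\bP_k)y_{k-1}$. As $(I-\bP_k)v=0$, the vector
$y_k$ is again a polynomial. The projectors do not change if $y_0$ is
multiplied by a scalar function that is regular and nonzero at the nodes. Nor
do they change if one adds to $y_0$ a multiple of $\Theta^n$ with a factor
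regular at the nodes.

Let $\sigma=-1$. The vector $y_0$ is nonzero at every node, and this property is
inherited. Indeed, $\bP_ky_k(\nu_k)=v\ne0$, and $\bT_k$ is invertible at the
other nodes. So $v^\dagger Jv>0$ at every step.

Let $\sigma=1$. Then $\|\Hk[\omega_n]\|\le\sup|r|+\eps_2<1$. By Nehari's theorem
\cite{Nehari}, the norm of a Hankel operator is the distance from its symbol to
$H^\infty$. The symbol here is the sum of the principal parts of
$\Theta^{-n}f$ at the nodes. Hence $f$ agrees modulo $\Theta^n$ with a function
$f_0$ analytic for $\eta>0$ and satisfying $\sup|f_0|<1$. We may start from
$(1,f_0)^{\rm T}$.

Suppose that the first component of $y_{k-1}$ has no zeros for $\eta>0$, and
that the ratio of the second component to the first has supremum less than one.
Then $v^\dagger Jv>0$, and $b_k^{-1}\bT_k=V^{-1}\diag(1,b_k^{-1})V$ with a
constant $V\in U(1,1)$. The ratio therefore undergoes an automorphism of the
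disc, a division by $b_k$, and the inverse automorphism. By the Schwarz lemma
both properties persist.

\emph{Solving the GLM equations.} A direct check gives
$\bT_k=b_k\Sigma\bT_k^\#\Sigma^{-1}$. This symmetry is multiplicative, so
\begin{equation}\label{T}
\bT=\bT_{jp}\cdots\bT_1=
\begin{bmatrix}\Theta^j\alpha^\#&\beta\\ \sigma\Theta^j\beta^\#&\alpha
\end{bmatrix},\qquad \bT y_0=\Theta^jy_{jp}.
\end{equation}
The rational functions $\alpha-1$ and $\beta$ vanish at infinity and have poles
only at the points $\nu_l^*$. Thus
\[
\beta=\int_0^\infty B_1(s)e^{\I\la s}ds,\qquad
\alpha=1+\int_0^\infty B_2(s)e^{\I\la s}ds,
\]
where $B_1,B_2$ decay exponentially. By residues,
$B_1^*(s)=\frac1{2\pi}\oint\beta^\#e^{\I\la s}d\la$ and
$B_2^*(s)=\frac1{2\pi}\oint\alpha^\#e^{\I\la s}d\la$.

By (\ref{T}), the functions
\[
\alpha^\#+\Theta^{-j}f\beta,\qquad\sigma\beta^\#+\Theta^{-j}f\alpha
\]
are regular at the nodes. Multiply them by $e^{\I\la s}/2\pi$, integrate over
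the contour, and use (\ref{omegaj}). The result is exactly (\ref{GLM}) with the
kernel $\omega_j$. Finally, $b_k-1=-2\I\gamma_k/(\la-\nu_k^*)$, and therefore
$-2B_1(0)=2\I\lim\la\beta=U_j$.

\emph{Counting operations.} Polynomials of degree $d$ can be multiplied, or
divided with remainder, in $O(d\log d)$ operations \cite{GG}. Adding the
fractions of $f$ in pairs produces $y_0$ in $O(K\log^2K)$ operations.

For a block $\mathcal I$ of consecutive steps, let
$\pi_{\mathcal I}=\prod_{k\in\mathcal I}(\la-\nu_k)$. Let
$\mathbf M_{\mathcal I}$ be the ordered product of the linear matrix
polynomials $(\la-\nu_k^*)\bT_k$, $k\in\mathcal I$. The block maps its incoming
vector $y$ to $\mathbf M_{\mathcal I}y/\pi_{\mathcal I}$, and its projectors
depend only on $y\bmod\pi_{\mathcal I}$.

Split the block into halves $\mathcal I_1,\mathcal I_2$. Process $\mathcal I_1$
with the input $y\bmod\pi_{\mathcal I_1}$. Then process $\mathcal I_2$ with the
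input $(\mathbf M_{\mathcal I_1}y/\pi_{\mathcal I_1})\bmod\pi_{\mathcal I_2}$.
Return $\mathbf M_{\mathcal I_2}\mathbf M_{\mathcal I_1}$. A block of length $d$
thus costs two blocks of half the length plus $O(d\log d)$ operations. The
total is $O(np\log^2np)$, and all the $\bP_k$ are found on the way.
\end{proof}

\subsection{Sampling the continuous spectrum}

Take $h=1/\Lambda$ and a period $S\ge16nh$. For $z<0$ put
\begin{equation}\label{quad}
\omega(z)=\frac1S\sum_{l\in\mathbb Z}r\Big(\frac{2\pi l}S\Big)
e^{2\pi\I lz/S}-\I\sum_k\rho_ke^{\I\la_kz},\qquad K\le N+\frac{WS}\pi+1 .
\end{equation}
By Poisson's formula, $\omega-\Omega=\sum_{l\ne0}R(z+lS)$ for $z<0$. Suppose
that the tails obey
\begin{equation}\label{tails}
|\Omega(z)|\le\frac{\eps\Lambda}{(1+\Lambda z)^2}\quad(z\ge0),\qquad
|R(z)|\le\frac{\eps\Lambda}{(1+\Lambda|z|)^2}\quad(|z|\ge S/2).
\end{equation}
Then the region $z\ge-S/2$ contributes $O(\eps)$ to (\ref{delta}). For $z<-S/2$
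we have $|\omega-\Omega|\le\Lambda\sup|r|$ and $w\le e^{\Lambda(z+S/4)}$. Hence
\begin{equation}\label{dq}
\delta\le C\eps+2e^{-\Lambda S/4}\sup|r|
\end{equation}
with an absolute constant $C$. When $S$ is comparable to $L$, this gives
$K=O(N+n)$.

\subsection{Working precision}

Theorem~\ref{t:1} counts exact operations. In floating-point arithmetic the
bisection should be performed in an orthonormal basis rather than in powers of
$\la$. Its input is then the list of the $np$ coefficients (\ref{coef}) of $f$
in that basis, which take the place of the kernel samples used by TIB.

\begin{theorem}\label{t:2}
In Theorem~\ref{t:1} let $\sigma=-1$, and put
$H=h^{1/2}\|\omega_n\|_{L^2(0,\infty)}$. From the coefficients (\ref{coef}),
given to working precision, all the $U_j$ can be computed with error at most
$\eps/h$ in $O(p^3n\log^22n)$ floating-point operations. A mantissa of
\[
O\big(\log(2n)\,\log(np(2+H))+\log(1/\eps)\big)
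\]
bits suffices, provided there is no overflow or underflow.
\end{theorem}

The proof is in Appendix~\ref{a:3}. Since $\eps_2\le1$ and
$|\Theta(\la_k)|^{-n}\le2e^{2L\eta_k}$,
\[
H\le1+\sup|r|+\sum_k(2h/\eta_k)^{1/2}|\rho_k|e^{2L\eta_k}.
\]
Thus polylogarithmic precision is enough for soliton-free data with
polynomially bounded $r$. With solitons, the bound grows with the logarithm of
the dynamic range of the kernel.

\section{Examples}\label{s:5}

Both examples are consequences of Theorem~\ref{t:1}. No numerical runs are
reported.

First, consider an $N$-soliton field with $r=0$, $|\la_k|\le W$,
$\eta_k\ge\eta_0$ and $|\rho_k|\le e^{C_0N}$. The constants $W,\eta_0,C_0$ are
fixed, and the eigenvalues may be arbitrarily close to each other. We may assume
$A\ge W$. Then $M\le4NW$ and $\Lambda=O(A\log N)$.

Take $\omega=\Omega$ for $z<0$. Then $K=N$ and
$\delta\le\sum_k|\rho_k|(h+1/\eta_k)$. Moving the origin to the right by $X$
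multiplies $|\rho_k|$ by $e^{-2\eta_kX}$. So $X=O(N+\log(A/\eps))$ makes the
second term of (\ref{main}) less than $\eps$. On an interval of length $L=O(X)$
we need $n=O(AX\log N)$ points. For a gas whose amplitude is at most
polylogarithmic in $N$, the whole field is thus obtained with accuracy $\eps$ in
\[
N\,\big(\log(N/\eps)\big)^{O(1)}
\]
arithmetic operations. On the same grid, dressing takes $O(nN^2)$ operations.
The fast Darboux method \cite{V1,V2} takes at least of the order of $nN$, and
must refine the grid as $\eps$ decreases.

Second, consider the Cauchy problem for fixed admissible data whose reflection
coefficient is analytic and $O(e^{-c|\xi|})$ in a strip around the real axis.
This covers the test potential $A_0\operatorname{sech}(x-x_0)$ of \cite{CFG}
when $A_0$ is not a half-integer \cite{SY}. At time $t$ the data are multiplied
by $e^{4\I\la^2t}$. The amplitude stays bounded, by conservation of mass and
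energy. Put $\ell=\ln((2+|t|)/\eps)$.

Shifting the contour of integration by $\pm\I c'/(1+|t|)$, with $c'$ small,
gives $|R(z,t)|\le Ce^{-c'|z|/(1+|t|)}$. The soliton terms decay exponentially
for $z\ge C|t|$. We may therefore take the shift $X$ of the origin, the length
$L$ and the period $S$ all of the order $(1+|t|)\ell$.

Next, multiply $r$ by a smooth cutoff with values in $[0,1]$, equal to one for
$|\xi|\le W/2$ and to zero for $|\xi|\ge W$. Choose $W=C\ell$ with $C$ large.
The removed part of $re^{4\I\xi^2t+2\I\xi X}$ and its first two derivatives are
then smaller than any prescribed power of $e^{-\ell}$, in $L^1$ and in
$L^\infty$. Lemma~\ref{l:3}, applied at every $x$, shows that $u$ changes by
less than $\eps$. Two integrations by parts show that (\ref{tails}) holds for
the truncated data with $\eps$ replaced by any prescribed power of $e^{-\ell}$.

Now $\Lambda=O(\ell)$, $n=O((1+|t|)\ell^2)$, $K=O(n)$ and $p=O(\ell)$. By
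(\ref{main}) and (\ref{dq}), the solution on a grid covering
$|x|\le C(1+|t|)\ell$ is found with error $O(\eps)$ in
\[
O\Big((1+|t|)\log^5\frac{2+|t|}\eps\Big)
\]
operations.

\section{Conclusion}\label{s:6}

The right and left inverse problems for the ZS system can be solved with
arbitrary order at nearly linear cost. The method commits two errors. One is an
analytic multiplier of the scattering data, controlled by Lemma~\ref{l:2}. The
other is an additive change of the kernel, controlled by Lemma~\ref{l:3}. The
rest of the computation is exact algebra, which is why radiation and solitons
are handled together and close eigenvalues cause no loss in (\ref{main}).

The result has limits. An a priori bound for the amplitude is needed to choose
the step. The nearly linear bound concerns arithmetic operations, and for a long
soliton gas Theorem~\ref{t:2} still asks for a precision that grows with the
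length of the field. Rounding in the defocusing case, and the practical speed of
the method relative to TIB, remain to be studied.

\appendix
\section{Derivation of the error estimates}

\subsection{Additive perturbations of the kernel}\label{a:1}

We prove Lemma~\ref{l:3}. Write $\Hk=\Hk[\Omega]$, and mark the perturbed
objects by a tilde. The operator $\Hk$ is symmetric for the bilinear form
$\langle F,G\rangle=\int_0^\infty FG\,ds$. For $Z=(B_1^*,B_2)$, the system
(\ref{GLM}) reads
\[
(I+\mathbb H)Z=(-\sigma\Omega,0),\qquad
\mathbb H=\begin{bmatrix}0&\sigma\Hk\\ \Hk^\dagger&0\end{bmatrix}.
\]
For $\sigma=-1$ the operator $\tilde{\mathbb H}$ is skew-adjoint. For $\sigma=1$
its norm is at most $\sup|r|+1/\kappa=1-1/\kappa$. In both cases
$\|(I+\tilde{\mathbb H})^{-1}\|\le\kappa$, which gives unique solvability.

Pair the two equations (\ref{GLM}) with $B_2$ and $B_1$, and use the first one
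at $s=0$. Together with (\ref{synth}), this gives
\[
\|B_1\|^2-\sigma\|B_2\|^2=\sigma B_2^*(0)\le M/2 .
\]
For $\sigma=1$ we also have $\|B_2\|\le\sup|r|\,\|B_1\|$. In both cases
$\|Z\|^2\le\kappa M/2$.

Put $\Xi=1+h^{1/2}\|Z\|$. Subtracting the two systems gives
$h^{1/2}\|\tilde Z-Z\|\le\kappa\eps\Xi\le\Xi$. Hence $\tilde\Xi\le2\Xi$.

At $s=0$ the second equation states that
$\sigma u(0)^*/2=\Omega(0)+\langle\Omega,B_2\rangle$. The two systems also give
\begin{align*}
\langle\Delta,B_2+\tilde B_2\rangle+\langle\tilde B_2,\Hk[\Delta]B_2\rangle
&=\langle\tilde\Omega,\tilde B_2\rangle-\langle\Omega,B_2\rangle
+\sigma\langle\tilde B_2,B_1^*\rangle-\sigma\langle B_2,\tilde B_1^*\rangle,\\
\langle\tilde B_1,\Hk[\Delta]B_1\rangle^*
&=\langle B_2,\tilde B_1^*\rangle-\langle\tilde B_2,B_1^*\rangle .
\end{align*}
Adding $\sigma$ times the second identity to the first, we find
\[
\frac\sigma2\big(\tilde u(0)-u(0)\big)^*=\Delta(0)
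+\langle\Delta,B_2+\tilde B_2\rangle
+\langle\tilde B_2,\Hk[\Delta]B_2\rangle
+\sigma\langle\tilde B_1,\Hk[\Delta]B_1\rangle^* .
\]
By (\ref{three}),
\[
\frac h2|\tilde u(0)-u(0)|\le\eps\,\Xi\tilde\Xi\le2\eps\,\Xi^2
\le4\eps\Big(1+\frac{\kappa hM}2\Big).
\]
This is the assertion of the lemma.

\subsection{Propagation of the input error}\label{a:2}

Let $0\le\eta\le1/h$. By (\ref{nodes}), $\eta\le\gamma_l/2$, and so
$|\la-\nu_l|\ge|\xi-\nu_l|/2$. Therefore
\[
\ln|\Theta(\la)|^{-1}
=\frac12\sum_l\ln\Big(1+\frac{4\eta\gamma_l}{|\la-\nu_l|^2}\Big)\le4\eta h,
\qquad
\int|b_l^{-1}-1|^2\frac{d\xi}{2\pi}=\frac{2\gamma_l^2}{\gamma_l-\eta}
\le4\gamma_l .
\]
Write $\Theta^{-j}-1$ as a telescoping sum over its $jp$ factors, all of which
have modulus at least one. Parseval's identity and (\ref{nodes}) give
\begin{equation}\label{theta}
\|e^{\eta s}\theta_j\|_2\le2je^{4j\eta h}\sum_{l=1}^p\gamma_l^{1/2}
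\le\Gamma h^{-1/2}e^{4n\eta h},\qquad\Gamma=3np^{3/2}.
\end{equation}

Let $E=\omega-\Omega$. From (\ref{delta}), $h^{1/2}\|wE\|_2\le\delta/2$. Split
$E=E'+E''$, where $E'$ is the restriction of $E$ to $z\ge-4nh$, on which $w=1$.
Then $\omega_j-\Omega_j=\Delta'+\Delta''$, with $\Delta'=E'+\theta_j*E'$ and
$\Delta''=E''+\theta_j*E''$.

The Fourier transforms of $\Delta'$ and $E'$ differ by the unimodular factor
$\Theta^{-j}$. The norm of a Hankel operator is at most the supremum of the
Fourier transform of its kernel. Using (\ref{theta}) with $\eta=0$ for the value
at zero, we get
\[
h|\Delta'(0)|\le\delta+\Gamma\delta/2,\qquad
h^{1/2}\|\Delta'\|_2\le\delta/2,\qquad\|\Hk[\Delta']\|\le\delta .
\]
For $z\ge0$, the Cauchy--Schwarz inequality and (\ref{theta}) with $\eta=1/h$
give
\[
|\Delta''(z)|\le e^{-z/h}\,\Gamma h^{-1/2}\|wE''\|_2
\le\frac{\Gamma\delta}{2h}\,e^{-z/h}.
\]
So each of the three quantities in (\ref{three}) is at most $\Gamma\delta/2$ for
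$\Delta''$. For $\Delta'+\Delta''$ each is at most $(1+\Gamma)\delta\le\eps_2$,
as required.

\subsection{Rounding errors}\label{a:3}

We prove Theorem~\ref{t:2}. Rescale so that $h=1$. A quantity is called
\emph{moderate} if it is bounded by a fixed power of $np(2+H)$.

\emph{The basis.} Use the Hardy space $H^2$ of the upper half-plane with the
measure $d\xi/2\pi$. The space $\Km_\mu=H^2\ominus\Theta^\mu H^2$ has the
orthonormal basis
\[
\Theta^je_l,\qquad
e_l=\frac{\sqrt{2\gamma_l}}{\la-\nu_l^*}\,b_1\cdots b_{l-1},\qquad
0\le j<\mu,\quad1\le l\le p .
\]
By (\ref{nodes}), $|e_l|\le1$ on the real axis. Reduction modulo $\Theta^\mu$ is
truncation of the coefficient list, and division by $\Theta$ is a shift.

The element $f_n\in\Km_n$ congruent to $f$ has the coefficients
\begin{equation}\label{coef}
f_{jl}=\sum_kd_k\,e_l^\#(\zeta_k)\,\Theta(\zeta_k)^{-j}.
\end{equation}
For $\im\zeta_k<0$ this is the reproducing property of $\I/(\la-\zeta_k)$, and
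the general case follows by analytic continuation. By (\ref{omegaj}),
$\|f_n\|=H$. We start the recursion from $y_0=(1-\Theta^n,f_n)^{\rm T}$, which
gives the same projectors and has moderate norm.

Each product $e_le_{l'}$ lies in $\Km_2$, with coefficients of modulus at most
one that depend only on $p$. We tabulate these, as well as the other constants
of the basis. A product in $\mathbb C+\Km_\mu$ is then computed by fast Fourier
transforms in $O(p^3\mu\log2\mu)$ operations. Its error is at most a moderate
multiple of the unit roundoff $\mathsf u$ times the norms of the factors
\cite{Higham}.

\emph{The procedure.} We bisect blocks of whole periods. A block of $\mu$
periods receives $y\in\Km_\mu^2$. It returns its matrix $\bT$ and its partial
sums (\ref{out}). The input of the second half is obtained by multiplying $y$ by
the matrix of the first half and discarding the coefficients that belong to the
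first half. It remains to describe a single period and to bound the sensitivity
of a block.

Let $Y_1,Y_2$ be the operators of multiplication by the components of $y$ modulo
$\Theta^\mu$. They commute. The map $\mathcal Cg=\Theta^\mu g^\#$ is an
antiunitary involution of $\Km_\mu$, and $\mathcal CY_i\mathcal C=Y_i^\dagger$.
In the notation (\ref{T}), the condition $\bT y\equiv0\pmod{\Theta^\mu}$ becomes
\begin{equation}\label{D}
\mathcal D\begin{pmatrix}\mathcal C(\alpha-1)\\ \beta\end{pmatrix}
=\begin{pmatrix}0\\-\mathcal Cy^{(2)}\end{pmatrix},\qquad
\mathcal D=\begin{bmatrix}Y_1&Y_2\\Y_2^\dagger&-Y_1^\dagger\end{bmatrix},
\end{equation}
where $y^{(2)}$ is the second component of $y$. For a single period we solve
this $2p\times2p$ system by Householder QR. The total cost is
$O(p^3n\log^22n)$.

\emph{Sensitivity of a block.} Call a \emph{true input} any truncation of a
vector $y_{jp}=\Theta^{-j}\bT y_0$ of the exact recursion. For $\sigma=-1$ the
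matrix $\bT$ is unitary on the real axis and contractive above it. So true
inputs have norm at most $\|y_0\|$.

Since $\det\bT=\Theta^j$, we have $\operatorname{adj}(\bT)\,y_{jp}=y_0$. The
first row of this identity is
\[
\alpha\,y_{jp}^{(1)}-\beta\,y_{jp}^{(2)}=1-\Theta^n\equiv1
\pmod{\Theta^\mu},\qquad|\alpha|^2+|\beta|^2\le1 .
\]
Thus the row operator $(Y_1,Y_2)$ has a contractive right inverse, and
$Y_1Y_1^\dagger+Y_2Y_2^\dagger\ge I$. Conjugation by $\mathcal C$ gives
$Y_1^\dagger Y_1+Y_2^\dagger Y_2\ge I$. The off-diagonal blocks of
$\mathcal D\mathcal D^\dagger$ vanish by commutativity. Hence
$\|\mathcal D^{-1}\|\le1$ at every true input.

We have $\|Y_i\|\le\sqrt{np}\,\|y\|$, and $\|\bT-I\|_{L^2}$ is moderate by
telescoping. So there is a moderate $G\ge10$ with the following properties.
Within distance $1/G$ of a true input, $\|\mathcal D^{-1}\|\le2$. In particular
$y$ is nonzero at the nodes, since otherwise a reproducing kernel would give a
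null vector of $\mathcal D^\dagger$. The exact recursion is therefore defined
there, and its matrix is the solution of (\ref{D}). On that ball the matrix, the
partial sums and the input of the second half are $G$-Lipschitz functions of
$y$. For the partial sums, apply (\ref{D}) to the initial sub-blocks. We also
take $G$ large enough to bound the constants in the products and, by the
backward stability of QR \cite{Higham}, in the single-period solves.

\emph{Induction over the levels.} Let $\tau_d$ be the largest difference between
the rounded and the exact procedure of depth at most $d$, when both receive the
same input within distance $(3G)^{-d-1}$ of a true input. Then
$\tau_0\le G\mathsf u$.

At depth $d$, the exact input of the second half lies within $G(3G)^{-d-1}$ of a
true input. The rounded one differs from it by at most
$G(\tau_{d-1}+\mathsf u)$. If $\tau_{d-1}$ and $\mathsf u$ are at most
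$(3G)^{-d-1}$, both lie within $(3G)^{-d}$ of that true input. The Lipschitz
bound and the final product then give
\[
\tau_d\le G^4(\tau_{d-1}+\mathsf u).
\]
The depth is $\lceil\log_2n\rceil$. Taking $\mathsf u\le\eps\,G^{-C\log2n}$ with
a large absolute constant $C$ satisfies all these smallness conditions. It also
covers the rounding of the initial coefficients and makes the final error at
most $\eps$. This proves Theorem~\ref{t:2}.

\end{document}
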